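\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Nich}{\mathfrak{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fX}{\mathsf{x}}
\newcommand{\fP}{\mathsf{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

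\title[Fusion in arbitrary rank]{Fusion algebras of Yetter--Drinfeld
  modules over Nichols algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the fusion algebra (the Grothendieck ring) of
  finite-dimensional graded Yetter--Drinfeld modules over a Nichols
  algebra of any rank.  If the root system is finite, it is the
  intersection of the rank-1 fusion algebras attached to the positive
  roots.  If the root system is connected and not finite, the Nichols
  algebra acts trivially on every finite-dimensional simple module.
  For diagonal braiding, this gives explicit equations for the fusion
  algebra, identifies its finite-dimensional version with the
  cohomology of a labeled graph, and proves a conjecture of Batra and
  Yamane on the centers of generalized quantum groups.
\end{abstract}

\maketitle

\section{Introduction}
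Yetter--Drinfeld modules over Nichols algebras were proposed
in~\cite{ST} as an algebraic model of logarithmic conformal field
theory.  The first test of this proposal is fusion.  For the rank-1
Nichols algebra of dimension~$p$, Semikhatov~\cite{Sem} decomposed the
products of simple Yetter--Drinfeld modules and obtained the
$2p$-dimensional algebra of~\cite{FHST},
\begin{equation}\label{rank1}
  \fX(r_1)_{\nu_1}\fX(r_2)_{\nu_2}
  =\sum_{\substack{s=|r_1-r_2|+1\\ \text{step}=2}}^{p-1-|r_1+r_2-p|}
  \fX(s)_{\nu_1+\nu_2}
  +\sum_{\substack{s=2p-r_1-r_2+1\\ \text{step}=2}}^{p}
  \fP(s)_{\nu_1+\nu_2}.
\end{equation}
Here, $1\leq r_i\leq p$, $\nu_i\in\oZ_2$,
$\fP(s)_\nu=2\fX(s)_\nu+2\fX(p-s)_{\nu+1}$ for $s<p$, and
$\fP(p)_\nu=\fX(p)_\nu$.  This case is now well understood: all tensor
products are known for the corresponding quantum group~\cite{KS}, and
the equivalence with the triplet algebra is a theorem, once a suitable
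associator is introduced~\cite{GN,CLR}.  As noted in~\cite{Sem},
direct calculation is unlikely to reach beyond rank~$1$ or~$2$.

We show that the rank-1 case already determines the fusion algebra in
every rank.  Let $M=(M_1,\dots,M_\theta)$ be a tuple of
finite-dimensional simple Yetter--Drinfeld modules over a Hopf algebra
with bijective antipode, placed in linearly independent degrees.  Let
$\Nich(M)$ be the Nichols algebra of their sum, and $\Gr(M)$ the
Grothendieck ring of finite-dimensional graded Yetter--Drinfeld
$\Nich(M)$-modules.  Forgetting the $\Nich(M)$ action and coaction
embeds $\Gr(M)$ into the Grothendieck ring $G$ of the base category.
We say that $M$ is of \textit{finite type} if all its iterated
reflections exist and it has finitely many roots, which is the case
whenever $\dim\Nich(M)<\infty$.  Each positive root $\beta$ then comes
with a simple object $M_\beta$, and hence with a rank-1 fusion algebra
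$\Gr(M_\beta)\subset G$.

\begin{thm}\label{thm:main}
  \textup{(a)} If $M$ is of finite type, then
  \begin{equation}\label{the-fusion}
    \Gr(M)=\bigcap_{\beta\in\Delta_+}\Gr(M_\beta).
  \end{equation}
  The same holds with coefficients in any commutative ring.

  \textup{(b)} If $M$ is connected and not of finite type, then the
  finite-dimensional simple Yetter--Drinfeld $\Nich(M)$-modules are the
  finite-dimensional simple objects of the base category that have
  trivial monodromy with all the $M_i$, taken with the trivial action
  and coaction.
\end{thm}

The field is arbitrary, the braiding need not be diagonal, and no
classification is used.

For diagonal braiding, \eqref{the-fusion} becomes completely explicit.
The base category is then that of vector spaces graded by an abelian
group $\Lambda$, braided by a bicharacter~$\chi$, and $G=\oZ[\Lambda]$.
Over $\oC$, we regard the elements of $G$ as functions on
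$T=\Hom(\Lambda,\oC^\times)$ and set
\begin{equation*}
  q_\beta=\chi(\beta,\beta),\qquad
  b(\lambda,\mu)=\chi(\lambda,\mu)\chi(\mu,\lambda),\qquad
  \tau_\lambda=b(\lambda,\,\cdot\,)\in T.
\end{equation*}

\begin{thm}\label{thm:diag}
  Let $M$ be a diagonal tuple of finite type over $\oC$, with
  $q_\beta\neq1$ for all roots \textup{(}this is automatic if
  $\dim\Nich(M)<\infty$\textup{)}.  Then $f\in\oZ[\Lambda]$ belongs to
  $\Gr(M)$ if and only if, for all $\beta\in\Delta_+$ and $j\in\oZ$,
  \begin{equation}\label{the-equations}
    f(t)=f(t\,\tau_\beta^{-j})\qquad\text{whenever}\quad
    t(\beta)=q_\beta^{\,j}\neq1.
  \end{equation}
\end{thm}

A version valid over any field is given in~\ref{sec:diag-proof}.

To obtain the counterpart of~\eqref{rank1}, we identify modules that
have the same monodromy, as is done in the entwined category
of~\cite{Sem}.  Let the field be $\oC$, let $\Nich(M)$ be
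finite-dimensional, and let $\Lambda$ be a lattice in which the radical
$\Lambda_0$ of $b$ has finite index.  We set $A=\Lambda/\Lambda_0$ and
\begin{equation*}
  \cF=\Gr(M)/(e^\lambda-1\mid\lambda\in\Lambda_0).
\end{equation*}
This ring has a basis of simple modules labeled by~$A$.  Let $\Gamma$
be the graph with the vertex set $A$ and with an edge labeled
$\beta\in\Delta_+$ between $a$ and $a-j\beta$ whenever
$b(a,\beta)=q_\beta^{\,j}\neq1$.  With $S$ the symmetric algebra of
$\oC\tensor\Lambda$ and $S_+$ its augmentation ideal, we define, in the
manner of~\cite{GKM},
\begin{equation*}
  \cH=\bigl\{(f_a)\in S^A\bigm| f_a\equiv f_{a'}\ \mathrm{mod}\ \beta
  \text{ for each edge $aa'$ labeled $\beta$}\bigr\}.
\end{equation*}

\begin{thm}\label{thm:graph}
  The $S$-module $\cH$ is free, and there is an algebra isomorphism
  \begin{equation}\label{the-algebra}
    \oC\tensor\cF\cong\cH/S_+\cH.
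  \end{equation}
  In particular, the fusion algebra is graded, with degrees at most
  $|\Delta_+|$.  Its homomorphisms to $\oC$ are the evaluations at the
  points $\tau_a$, $a\in A$, and two of them coincide if and only if
  the two vertices lie in the same component of~$\Gamma$.
\end{thm}

Equations equivalent to~\eqref{the-equations} were found by Batra and
Yamane~\cite{BY1} in a different problem: they describe the
Harish-Chandra image of the (skew) center of a generalized quantum
group.  In~\cite{BY2}, these authors attached a skew-central element to
each finite-dimensional simple module of a suitable highest weight, and
conjectured that these elements form a basis
\cite[Conjecture~(3.13)]{BY2}.

\begin{cor}\label{cor:BY}
  The Batra--Yamane conjecture is true.
\end{cor}

Several special cases and analogues were known.  For Lusztig's small
quantum groups, the fusion algebra is accessible through the tensor
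product theorem, and is related to partial coinvariant
algebras~\cite{BG,La}.  Calculations for a rank-2 family of super type
were made in~\cite{LS}.  For the general diagonal type, the characters
of typical and $1$-atypical modules and the linkage principle are
in~\cite{Ya,Vay}; we know of no earlier description of the ring in this
generality.  The closest model for Theorem~\ref{thm:diag} is the
Sergeev--Veselov theorem~\cite{SV} on basic classical Lie
superalgebras.  It was reproved by Gorelik~\cite{Go} using specially
chosen Borel subalgebras, and was used in~\cite{LWY} to obtain a basis
of the center of the corresponding quantum superalgebras at
generic~$q$.

Our proof expands an element of the right-hand side
of~\eqref{the-fusion} in simple characters.  A priori, the expansion is
infinite and involves infinite-dimensional modules.  The equation
attached to a root shows that the expansion is unchanged by the
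reflection in that root.  After all positive roots have been crossed,
the expansion is bounded from both sides, and is therefore finite.  The
reflection functors are those of Heckenberger and
Schneider~\cite{HS13} (also see~\cite{BLS}).  Following a single simple
module through reflections, as in Lemma~\ref{lem:wall}, is a known
device~\cite{AYY,Wolf}.

Section~\ref{sec:Nich} collects the facts about modules and reflections
that we use.  Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:walls}.
In Sec.~\ref{sec:diag}, we pass to diagonal braiding, prove the other
three statements, and work out two examples.  The elementary rank-1
calculations are in Appendix~\ref{app:strings}.

\section{Yetter--Drinfeld modules and reflections}\label{sec:Nich}
This section contains standard material; see~\cite{HSbook} for a
systematic account.

\subsection*{The base category}
We fix a field $k$, a Hopf algebra $H$ with bijective antipode, and an
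abelian group~$\Lambda$.  Let $\cC$ be a full subcategory of the
$\Lambda$-graded Yetter--Drinfeld $H$-modules that is closed under
subquotients, direct sums, tensor products, and duals of
finite-dimensional objects.  The grading can be viewed as a part of a
Yetter--Drinfeld structure over $H\tensor k\Lambda$, with $\Lambda$
acting trivially.  Hence, results on Yetter--Drinfeld modules apply to
$\cC$ and respect the grading.

Let $\Irr$ be the set of isomorphism classes of finite-dimensional
simple objects of~$\cC$.  Each $X\in\Irr$ is homogeneous, of a degree
$\deg X\in\Lambda$.  The Grothendieck ring $G$ has the basis $\Irr$.
We write $c$ for the braiding and $c^2_{X,Y}=c_{Y,X}c_{X,Y}$ for the
monodromy, and say that $X$ \textit{centralizes} $Y$ if
$c^2_{X,Y}=\id$.  This property passes to subquotients, tensor
products, and duals.

A \textit{tuple} $M$ consists of $M_1,\dots,M_\theta\in\Irr$ whose
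degrees $\alpha_i$ are linearly independent over~$\oZ$.  These degrees
span a subgroup $Q\subset\Lambda$.  We write $\mu\leq_M\nu$ if
$\nu-\mu$ is a nonnegative integer combination of the $\alpha_i$.  A
tuple is \textit{connected} if it cannot be split into two nonempty
parts that centralize each other.

\subsection*{Simple modules}
We write $\Nich=\Nich(M)$, and ``$\Nich$-module'' always means a
left--left Yetter--Drinfeld $\Nich$-module in~$\cC$.  Let $\delta$ be
the coaction and $\delta_1$ its component with values in
$(\bigoplus_iM_i)\tensor V$.  A vector is \textit{coinvariant} if
$\delta v=1\tensor v$.  For a Nichols algebra, this is equivalent to
$\delta_1v=0$.  Every nonzero comodule has nonzero coinvariants.  The
Yetter--Drinfeld axiom implies that $\Nich Y$ is a submodule for any
subobject $Y$ of the coinvariants, and that
\begin{equation}\label{delta1}
  \delta_1(xv)=(\id-c^2)(x\tensor v)
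  +(\id\tensor\mathrm{act})(c\tensor\id)(x\tensor\delta_1v),
  \qquad x\in M_i.
\end{equation}

For $X\in\Irr$, the one-vertex space $\Nich\tensor X$ is a
$\Nich$-module under the adjoint action and the coaction
$\Delta\tensor\id$ \cite{Besp,ST}.  Its coinvariants are $X=1\tensor
X$.  Let $\cL_M(X)=\Nich X$ be the submodule that they generate.  It is
simple, because every nonzero submodule contains a coinvariant and
hence contains~$X$.

\textit{Every simple module $V$ whose coinvariants contain $X$ is
  isomorphic to $\cL_M(X)$.}  Indeed, let $W\subset V\oplus\cL_M(X)$ be
generated by the diagonal copy of~$X$.  The component of $W$ of degree
$\deg X$ is this copy, and hence $W$ contains neither summand.  Because
the summands are simple, $W$ projects isomorphically onto both.

\subsection*{Characters}
If the homogeneous components of $V$ are finite-dimensional, its
character is the formal sum $\ch V=\sum_{X\in\Irr}[V:X]\,X$.  By
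construction,
\begin{equation}\label{triangular}
  \ch\cL_M(X)=X+(\text{terms of degrees}>_M\deg X).
\end{equation}
Therefore, $\ch$ is an injective ring homomorphism from $\Gr(M)$
to~$G$, and we identify $\Gr(M)$ with its image.  For a commutative
ring $R$, we let $\Gr_R(M)\subset R\tensor G$ be the $R$-span of the
characters of the finite-dimensional $\cL_M(X)$.
By~\eqref{triangular}, these characters form a basis of it.  All this
applies, in particular, to tuples with one member.

\subsection*{Reflections}
We fix $i$, set $\fA=\Nich(M_i)$, and let $\fK$ be the right
coinvariants of the projection $\pi:\Nich\to\fA$.  Then $\fK$ is a Hopf
algebra in the category of $\fA$-modules, with the adjoint action and
the coaction $(\pi\tensor\id)\Delta$, and $\Nich=\fK\fA$ is its
bosonization.  The algebra $\fK$ is generated by the $\fA$-submodules
$W_j=\ad\fA(M_j)$, $j\neq i$.

The tuple is \textit{$i$-finite} if all the $W_j$ are
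finite-dimensional.  Its reflection $M'=R_iM$ then consists of
$M'_i=M_i^*$ and the top components $M'_j=(\ad M_i)^{m_j}(M_j)$ of
the~$W_j$.  This is again a tuple, with the degrees $-\alpha_i$ and
$\alpha_j+m_j\alpha_i$.  It is $i$-finite, and $R_iM'\cong
M$~\cite{AHS}.  An $\fA$-module is \textit{rational} if each of its
vectors is annihilated by all elements of $\fA$ of sufficiently high
degree.  We use three results.

\begin{enumerate}
\item[(R1)] \cite[Proposition~4.2.3]{Besp} The $\Nich$-modules are the
  same as the Yetter--Drinfeld $\fK$-modules in the category of
  $\fA$-modules.  The underlying $\fA$-module is obtained by
  restricting the action and projecting the coaction.

\item[(R2)] \cite{HS13} There is a braided monoidal isomorphism
  $\Omega$ from rational $\fA$-modules to rational
  $\Nich(M_i^*)$-modules that does not change the underlying object
  of~$\cC$.  If $M$ is $i$-finite, then the bosonization of
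  $\Omega(\fK)$ by $\Nich(M_i^*)$ is $\Nich(R_iM)$.

\item[(R3)] \cite{HY,HS10,HSbook} The \textit{roots} are the degrees of
  the members of the iterated reflections of~$M$.  If $M$ is of finite
  type, there is a chain
  \begin{equation*}
    M^0=M,\qquad M^r=R_{i_r}M^{r-1},\quad 1\leq r\leq n,
  \end{equation*}
  such that the degrees of $M^n$ are $-\alpha_1,\dots,-\alpha_\theta$
  in some order, and the degrees $\beta_r$ of the objects
  $M_{\beta_r}:=M^{r-1}_{i_r}$ run through the set $\Delta_+$ of
  positive roots.
\end{enumerate}

By (R1) and (R2), \textit{if $M$ is $i$-finite, then the
  $\Nich(M)$-modules that are rational over $\Nich(M_i)$ correspond to
  the $\Nich(R_iM)$-modules that are rational over $\Nich(M_i^*)$, with
  the same underlying objects}.  Submodules of rational modules are
rational, and hence simplicity is preserved.  Finite-dimensional
modules are rational because they are graded.

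\section{Fusion from rank one}\label{sec:walls}
We now prove Theorem~\ref{thm:main}.  The degrees of a simple module
lie in one coset of~$Q$, for $\Nich(M)$ and also for each
$\Nich(M_\beta)$.  We therefore work in a fixed coset.  Coefficients
are taken in a commutative ring~$R$.

\subsection{Expansions in simple characters}\label{sec:exp}
An \textit{$M$-expansion} of $f\in R\tensor G$ is an equality
\begin{equation*}
  f=\sum_{X\in\Irr}n_X\ch\cL_M(X),\qquad n_X\in R,
\end{equation*}
such that for each $\nu$, only finitely many $X$ with $\deg X\leq_M\nu$
have $n_X\neq0$.  The sum is then finite in each degree.  The modules
in it may be infinite-dimensional.

Suppose that $n_X\neq0$.  Among the $Y$ with $n_Y\neq0$ and $\deg
Y\leq_M\deg X$, we choose one of minimal degree.
By~\eqref{triangular}, $Y$ occurs in $f$ with the coefficient~$n_Y$.
Hence,
\begin{equation}\label{support}
  n_X\neq0\quad\Longrightarrow\quad
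  \deg X\geq_M\nu\ \text{ for some degree $\nu$ occurring in $f$}.
\end{equation}
Applying this to the difference of two expansions shows that
\textit{$f$ has at most one $M$-expansion}.

\subsection{Levels}
Let $M$ be $i$-finite and $M'=R_iM$.  We choose an integer-valued
function $h$ on our coset, the \textit{level}, such that
\begin{equation*}
  h(\nu+\alpha_i)=h(\nu),\qquad h(\nu+\alpha_j)=h(\nu)+1,\quad j\neq i.
\end{equation*}
The same equalities hold for the degrees of~$M'$.  Thus, $h$ is
nondecreasing for both $\leq_M$ and~$\leq_{M'}$.  Each level of a
$\Nich$-module is an $\fA$-module.

\begin{lemma}\label{lem:wall}
  The lowest level of $\cL_M(X)$ is $\cL_{M_i}(X)$.  If it is
  finite-dimensional, then all levels of $\cL_M(X)$ are
  finite-dimensional, and $\ch\cL_M(X)=\ch\cL_{M'}(X')$ for some
  $X'\in\Irr$ of the same level as~$X$.
\end{lemma}

\begin{proof}
  We write $\cL=\cL_M(X)$.  Its lowest level is $\fA X$.  For degree
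  reasons, $\delta$ maps $\fA X$ to $\fA\tensor\fA X$.  The
  $\fA$-coinvariants of $\fA X$ are therefore $\Nich$-coinvariants, and
  are equal to~$X$.  Hence, $\fA X$ is simple and is isomorphic to
  $\cL_{M_i}(X)$.

  Let $\fA X$ be finite-dimensional.  The algebra $\fK$ is generated by
  the finite-dimensional spaces $W_j$, each of which raises the level
  by~$1$.  Therefore, all levels of $\cL=\fK\fA X$ are
  finite-dimensional.  It follows that $\cL$ is rational over $\fA$,
  and hence is a simple $\Nich(M')$-module.  Let $m$ be the largest
  integer for which $\nu=\deg X+m\alpha_i$ is a degree of~$\cL$.  Any
  $\mu<_{M'}\nu$ either has a lower level than $X$ or is equal to
  $\nu+l\alpha_i$ with $l>0$.  In neither case is $\mu$ a degree
  of~$\cL$.  The component $\cL_\nu$ thus consists of
  $\Nich(M')$-coinvariants, and $\cL\cong\cL_{M'}(X')$ for a simple
  subobject $X'\subset\cL_\nu$.
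\end{proof}

\begin{lemma}\label{lem:cross}
  Every $f\in\Gr_R(M_i)$ has an $M$-expansion that is at the same time
  an $M'$-expansion: the same characters occur, with the same
  coefficients.
\end{lemma}

\begin{proof}
  We call a formal character \textit{good} if each of its levels is a
  finite sum and belongs to $\Gr_R(M_i)$.  Each $\cL_{M_i}(X)$ lies in
  a single level, and hence $f$ is good.  If
  $\dim\cL_{M_i}(X)<\infty$, then $\ch\cL_M(X)$ is good, because its
  levels are characters of finite-dimensional $\fA$-modules by
  Lemma~\ref{lem:wall}.

  Let $f_l$ be a good character that vanishes at the levels below~$l$.
  Its level-$l$ part is a finite sum $\sum n_X\ch\cL_{M_i}(X)$, where
  the $X$ have level $l$ and the $\cL_{M_i}(X)$ are finite-dimensional.
  Then
  \begin{equation*}
    f_{l+1}=f_l-\sum n_X\ch\cL_M(X)
  \end{equation*}
  is good and, by Lemma~\ref{lem:wall}, vanishes at the levels below
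  $l+1$.  Starting with $f$ and iterating, we obtain $f=\sum
  n_X\ch\cL_M(X)$, where only finitely many $X$ lie below any given
  level.  This is an $M$-expansion.  By Lemma~\ref{lem:wall}, each
  character in it is equal to some $\ch\cL_{M'}(X')$ with $X'$ of the
  same level as~$X$.  It is therefore also an $M'$-expansion.
\end{proof}

\subsection{Proof of~\eqref{the-fusion}}
A finite-dimensional $\Nich(M)$-module can be carried along the chain
in~(R3) without changing its character.  Restricting the resulting
$\Nich(M^{r-1})$-module to $\Nich(M_{\beta_r})$ shows that
$\Gr_R(M)\subset\Gr_R(M_{\beta_r})$ for all~$r$.

Conversely, let $f$ belong to all the $\Gr_R(M_{\beta_r})$.  For
each~$r$, Lemma~\ref{lem:cross} gives an expansion of $f$ that is both
an $M^{r-1}$-expansion and an $M^r$-expansion.  By the uniqueness
in~\ref{sec:exp}, all these expansions coincide.  Each character that
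occurs with a nonzero coefficient can therefore be written as
\begin{equation*}
  \ch\cL_M(X)=\ch\cL_{M^n}(Y)
\end{equation*}
for some $X,Y\in\Irr$.  The order $\leq_{M^n}$ is opposite to $\leq_M$,
and hence all degrees $\mu$ of this character satisfy
\begin{equation*}
  \deg X\leq_M\mu\leq_M\deg Y.
\end{equation*}
This interval is finite, and $\cL_M(X)$ is therefore
finite-dimensional.

Next, \eqref{support} applied to $M^n$ gives $\deg Y\leq_M\nu$, and
hence $\deg X\leq_M\nu$, for one of the finitely many degrees $\nu$
occurring in~$f$.  By the definition of an $M$-expansion, only finitely
many $X$ occur.  Thus, $f\in\Gr_R(M)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
If $X$ centralizes all the $M_i$, then~\eqref{delta1} shows that $M_iX$
consists of coinvariants in $\cL_M(X)$.  Hence, $M_iX=0$ and
$\cL_M(X)=X$.  It remains to show that a finite-dimensional module $V$
centralizes all the~$M_i$.

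\subsubsection{}\label{sec:spread}
\textit{If $M$ is connected and some $M_j$ annihilates $V$, then $V$
  centralizes all the~$M_l$.}  For $x\in M_j$, the left-hand side and
the last term in~\eqref{delta1} vanish, and hence $V$
centralizes~$M_j$.  Suppose that $M_l$ does not centralize~$M_j$.  The
action $\rho:M_l\tensor V\to V$ is a morphism in $\cC$, and
$c^2_{M_j,M_l\tensor V}=c^2_{M_j,M_l}\tensor\id$.  Naturality of the
monodromy gives
\begin{equation*}
  (\id\tensor\rho)\bigl((c^2_{M_j,M_l}-\id)\tensor\id_V\bigr)=0.
\end{equation*}
The annihilator of $V$ in $M_l$ is therefore nonzero.  It is a
subobject, being the kernel of a morphism $M_l\to V\tensor V^*$, and
hence is all of~$M_l$.  The claim follows by connectedness.

\subsubsection{}\label{sec:conn}
\textit{If $M$ is connected and $i$-finite, then $M'=R_iM$ is
  connected, and an object that centralizes all the $M'_j$ centralizes
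  all the~$M_j$.}  Because $M\cong R_iM'$, the object $M_i$ is dual to
$M'_i$, and each other $M_j$ is a subquotient of some $(M'_i)^{\tensor
  m}\tensor M'_j$.  This proves the second statement.  Moreover,
$M_j\cong M'_j$ if $j\neq i$ and $M'_j$ centralizes~$M'_i$.  A
splitting of $M'$ into mutually centralizing parts would therefore give
such a splitting of~$M$.

\subsubsection{}
By~\ref{sec:spread} and~\ref{sec:conn}, it suffices to find an iterated
reflection of $M$ with a member that annihilates~$V$.  If there are
infinitely many roots, then some root is not a difference of two
degrees of $V$, and the corresponding member annihilates~$V$.

Otherwise, some iterated reflection is not $i$-finite for some~$i$.  We
rename it~$M$, so that $W_j\subset\fK$ is infinite-dimensional for some
$j\neq i$.  By~(R1), the annihilator of $V$ in $W_j$ is the kernel of a
morphism of $\fA$-modules $W_j\to V\tensor V^*$.  It is nonzero, and
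hence contains a nonzero homogeneous $\fA$-coinvariant~$w$.  The degree
of $w$ is $\alpha_j+m\alpha_i$ for some $m$, and therefore
\begin{equation*}
  \Delta w=(\pi\tensor\id)\Delta w+(\id\tensor\pi)\Delta w
  =1\tensor w+w\tensor1.
\end{equation*}
Primitive elements of a Nichols algebra lie in its generating space,
whence $w\in M_j$.  Because $M_j$ is simple, it annihilates~$V$.\qed

\subsection{Forgetting the grading}
For a finite-dimensional $\Nich$, the theorem also describes ungraded
modules.  We take $\Lambda=Q$ and let $\cC$ consist of all graded
Yetter--Drinfeld $H$-modules.  The module $\cL_M(X)$ remains simple
without the grading, because its coinvariants are still~$X$.

The uniqueness argument in Sec.~\ref{sec:Nich} also survives.  With
$\Nich^+$ the augmentation ideal, $W/\Nich^+W$ is a quotient of~$X$.
Because $\Nich^+$ is nilpotent, $W$ cannot be the direct sum of two
nonzero modules.  The Grothendieck ring of ungraded modules is
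therefore the quotient of~\eqref{the-fusion} by the shifts of the
grading.

\section{Diagonal braiding}\label{sec:diag}

\subsection*{Notation}
Let $\chi:\Lambda\times\Lambda\to k^\times$ be a bicharacter.  We take
$H=k\Lambda$ and let $\cC$ consist of direct sums of the
one-dimensional objects $k_\lambda$ of degree $\lambda$, with
$k_\lambda\tensor k_\mu$ braided by $\chi(\lambda,\mu)$.  Then
$G=\oZ[\Lambda]$ with the basis $e^\lambda$, and $M_\beta=k_\beta$.  We
write $\cL(\lambda)=\cL_M(k_\lambda)$ and $(m)_q=1+q+\dots+q^{m-1}$.
Let $N_\beta$ be the least $m\geq1$ such that $(m)_{q_\beta}=0$, or
$\infty$ if there is none.  For $q_\beta\neq1$, this is the order
of~$q_\beta$.

\subsection{Simple modules}\label{sec:simple-diag}
We choose generators $x_i\in M_i$ and write $\delta_1v=\sum_i
x_i\tensor\partial_iv$.  For $v$ of degree $\lambda$,
Eq.~\eqref{delta1} becomes
\begin{equation}\label{dx}
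  \partial_ix_jv=\chi(\alpha_j,\alpha_i)\,x_j\partial_iv
  +\delta_{ij}\bigl(1-b(\lambda,\alpha_i)\bigr)v.
\end{equation}
The module $\cL(\lambda)$ is generated by the $x_j$ from a vector
annihilated by all the~$\partial_i$.  A vector of a higher degree is
zero if and only if it is annihilated by all the~$\partial_i$.
Together with~\eqref{dx}, these two properties determine
$\ch\cL(\lambda)$, by induction on the degree.  In particular,
$e^{-\lambda}\ch\cL(\lambda)$ depends on $\lambda$ only through the
numbers $b(\lambda,\alpha_i)$.

In rank one, with a generator $x$ of degree $\beta$ and a coinvariant
$v$ of degree $\lambda$, Eq.~\eqref{dx} gives
\begin{equation*}
  \partial x^{m+1}v=(m+1)_{q_\beta}
  \bigl(1-q_\beta^m\,b(\lambda,\beta)\bigr)x^mv.
\end{equation*}
The characters of finite-dimensional simple modules are therefore the
\textit{strings}
\begin{equation}\label{string}
  e^\lambda+e^{\lambda+\beta}+\dots+e^{\lambda+m\beta},\qquad
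  m=\min\bigl\{l\geq0\bigm|
  (l+1)_{q_\beta}\bigl(1-q_\beta^l\,b(\lambda,\beta)\bigr)=0\bigr\},
\end{equation}
for those $\lambda$ for which the minimum exists.

\subsection{Proof of Theorem~\ref{thm:diag}}\label{sec:diag-proof}
For $f=\sum_\lambda f_\lambda e^\lambda\in R[\Lambda]$, we set
\begin{equation*}
  f^\beta_\lambda=\sum_{l\in\oZ}f_{\lambda+lN_\beta\beta}
  \quad\text{if }N_\beta<\infty,\qquad
  f^\beta_\lambda=f_\lambda\quad\text{if }N_\beta=\infty.
\end{equation*}
We show in~\ref{app:span} that $f$ is a linear combination of
strings~\eqref{string} if and only if, for all $\lambda$,
\begin{alignat}{2}
  \label{cond1}
  f^\beta_\lambda&=f^\beta_{\lambda+\beta}&\qquad
  &\text{if $b(\lambda,\beta)$ is not an integer power of $q_\beta$},\\
  \label{cond2}
  f^\beta_\lambda&=f^\beta_{\lambda+m\beta}&
  &\text{if $q_\beta\neq1$ and $b(\lambda,\beta)=q_\beta^{-m}$,
    $m\in\oZ$}.
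\end{alignat}
Theorem~\ref{thm:main}(a) then gives the following statement.
\textit{For a diagonal tuple of finite type over any field, and for any
  commutative ring $R$, the ring $\Gr_R(M)$ consists of the $f\in
  R[\Lambda]$ that satisfy \eqref{cond1} and~\eqref{cond2} for all
  $\beta\in\Delta_+$.}

For $k=\oC$, $R\subset\oC$, and $q_\beta\neq1$, these conditions are
equivalent to~\eqref{the-equations} by~\ref{app:Fourier}.\qed

\subsection{Proof of Theorem~\ref{thm:graph}}
By~\ref{sec:simple-diag}, $\ch\cL(\lambda+\mu)=e^\mu\ch\cL(\lambda)$
for $\mu\in\Lambda_0$, and $\ch\cL(0)=1$.  All the $\cL(\lambda)$ are
finite-dimensional.  Hence, $\Gr_\oC(M)$ is a free module of rank $|A|$
over its subalgebra $\oC[\Lambda_0]$.  By~\ref{sec:diag-proof}, it is
the common kernel of the maps
\begin{equation}\label{maps}
  \oC[\Lambda]\to\oC[\Lambda]/(e^\beta-q_\beta^{\,j}),\qquad
  f\mapsto f-f(\,\cdot\;\tau_\beta^{-j}),
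\end{equation}
with $\beta\in\Delta_+$ and $q_\beta^{\,j}\neq1$; we here use that the
ideal $(e^\beta-q_\beta^{\,j})$ is radical.  These maps are
$\oC[\Lambda_0]$-linear, and only finitely many of them are distinct.

We complete $\oC[\Lambda_0]$ at its augmentation ideal.  The
substitution $e^\lambda\mapsto\exp\lambda$ identifies the result with
the completion $\widehat S$ of $S$ at~$S_+$.  The covering
$T\to\Hom(\Lambda_0,\oC^\times)$ is unramified, and its kernel consists
of the points $\tau_a$, $a\in A$.  Therefore,
\begin{equation*}
  \oC[\Lambda]\tensor_{\oC[\Lambda_0]}\widehat S\cong\widehat S^A,
  \qquad e^\lambda\mapsto\bigl(b(a,\lambda)\exp\lambda\bigr)_{a\in A}.
\end{equation*}
If $f$ corresponds to $(f_a)$, then $f(\,\cdot\;\tau_\beta^{-j})$
corresponds to $(f_{a-j\beta})$.  The $a$th component of
$e^\beta-q_\beta^{\,j}$ is a unit if $b(a,\beta)\neq q_\beta^{\,j}$,
and is $\beta$ times a unit otherwise.  After completion, the vanishing
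of~\eqref{maps} thus turns into the congruences defining~$\cH$.
Completion is flat and commutes with kernels, whence
\begin{equation*}
  \Gr_\oC(M)\tensor_{\oC[\Lambda_0]}\widehat S\cong\cH\tensor_S\widehat S
\end{equation*}
as $\widehat S$-algebras.  Reduction modulo the maximal ideal
gives~\eqref{the-algebra}.

In particular, the graded module $\cH$ is generated by $|A|$
homogeneous elements $h_i$, of some degrees~$d_i$.  The product
$D=\prod_{\beta\in\Delta_+}\beta$ satisfies $DS^A\subset\cH$.  Hence,
$\cH$ has rank $|A|$ and is free on the~$h_i$.  We express the standard
basis of $DS^A$ in terms of the~$h_i$.  The matrix of coefficients is
nondegenerate, and hence each $h_i$ appears with some nonzero
coefficient.  This coefficient is a polynomial of degree
$|\Delta_+|-d_i$, and therefore $d_i\leq|\Delta_+|$.

Finally, the elements of positive degree in $\cH/S_+\cH$ are nilpotent,
and the degree-zero part consists of the functions on $A$ that are
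constant on the components of~$\Gamma$.  The homomorphisms to $\oC$ are
therefore the maps $f\mapsto f_a(0)=f(\tau_a)$, one for each
component.\qed

\subsection{Examples}

\subsubsection{Rank one}
The setting of~\cite{Sem} is $\Lambda=\oZ$, $\alpha_1=-2$, and
$\chi(a,a')=\q^{aa'/2}$, with $\q=e^{i\pi/p}$.  Let $z\in\oZ[\Lambda]$
correspond to $1\in\Lambda$, and let $[r]=(z^r-z^{-r})/(z-z^{-1})$.
Equations~\eqref{the-equations} state that $f(z)=f(z^{-1})$ whenever
$z^{2p}=1$.  The strings are $z^{-\nu p}[r]$ with $1\leq r\leq p$ and
$\nu\in\oZ$.  Their classes in $\cF$ are the $\fX(r)_\nu$, and
\eqref{rank1} follows from the Clebsch--Gordan formula and the identity
\begin{equation*}
  [2p-s]+[s]=2[s]+(z^p+z^{-p})[p-s].
\end{equation*}
The graph has the vertex set $\oZ_{2p}$, with $a$ joined to $-a$ for
$a\neq0,p$.  Thus,
$\oC\tensor\cF\cong\oC^2\oplus(\oC[\epsilon]/\epsilon^2)^{p-1}$.  The
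values of the characters at the $\tau_a$ are the eigenvalues of the
loop operators calculated in~\cite{Sem}.

\subsubsection{A rank-2 family of super type}
Let $\Lambda=Q=\oZ^2$ and $q_{\alpha_1}=q_{\alpha_2}=-1$, and let
$b(\alpha_1,\alpha_2)=\zeta$ have an even order $N=2r$ (cf.~\cite{LS}).
The positive roots are $\alpha_1$, $\alpha_2$, and
$\beta=\alpha_1+\alpha_2$, with $q_\beta=\zeta$, and $A=\oZ_N^2$.  The
edges labeled $\alpha_1$ connect all the vertices $(x,r)$, and those
labeled $\alpha_2$ connect all the vertices $(r,y)$.  The edges labeled
$\beta$ join $(x,y)$ to $(-y,-x)$ for $x+y\neq0$.  The graph therefore
consists of $N-1$ isolated vertices, $\frac12(N-1)(N-2)$ single edges,
and one cross with $2N-1$ vertices.

On the cross, we subtract the value at $(r,r)$.  For each $x\neq r$,
the values at $(x,r)$ and $(r,-x)$ are then $\alpha_1g$ and
$\alpha_2g'$, subject only to $g+g'\equiv0$ mod~$\beta$.  This gives
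one generator of degree $1$ and one of degree~$2$ for each such~$x$.
The graded dimension of the fusion algebra is thus
\begin{equation*}
  \tfrac12(N^2-N+2)+\tfrac12N(N-1)\,u+(N-1)\,u^2.
\end{equation*}

\subsection{Proof of Corollary~\ref{cor:BY}}

\subsubsection{The conjecture}
Let $\chi$ be a bicharacter on $Q=\oZ^\theta$ whose Nichols algebra has
a finite set of Kharchenko roots, with $\chi(\beta,\beta)\neq1$ for all
of them.  The generalized quantum group $U$ of~\cite{BY2} has the
generators $E_i$, $F_i$, $K_\lambda$, and $L_\lambda$
($\lambda\in Q$).  Its relations include
\begin{equation*}
  K_\lambda F_j=\chi(\lambda,\alpha_j)^{-1}F_jK_\lambda,\quad
  L_\lambda F_j=\chi(\alpha_j,\lambda)F_jL_\lambda,\quad
  [E_i,F_j]=\delta_{ij}(L_{\alpha_i}-K_{\alpha_i}).
\end{equation*}
For a character $\omega$ of $Q$, the skew center $\mathfrak Z_\omega$
consists of the elements $Z$ of degree zero such that
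$Zu=\omega(\gamma)uZ$ for all $u$ of degree $\gamma$, for
all~$\gamma$.  Let $\rho$ be the character of $Q$ with
$\rho(\alpha_i)=\chi(\alpha_i,\alpha_i)$.  For $\lambda,\mu\in Q$, let
$\cV(\lambda,\mu)$ be the simple highest-weight module on whose highest
vector $K_\gamma L_{\gamma'}$ acts as
$\chi(\lambda,\gamma')\chi(\gamma,\mu)\omega(\gamma)$.  We use two
results of Batra and Yamane.

\begin{enumerate}
\item \cite[Theorem~10.4]{BY1}, in the form stated in~\cite{BY2}.  The
  Harish-Chandra projection $\mathrm{HC}$ maps $\mathfrak Z_\omega$
  isomorphically onto the space of sums $\sum
  a_{\lambda,\mu}K_\lambda L_\mu$ that satisfy the equations
  $(e1)_\beta$--$(e4)_\beta$ of these papers for all positive roots.
  We write these equations in our notation below.

\item \cite{BY2} If $\dim\cV(\lambda,\mu)<\infty$, there is an element
  $Z_{\lambda,\mu}\in\mathfrak Z_\omega$ with
  \begin{equation*}
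    \mathrm{HC}(Z_{\lambda,\mu})=\sum_\nu\rho(\nu)
    \dim\cV(\lambda,\mu)_{-\nu}\,K_{\lambda+\nu}L_{\mu-\nu}.
  \end{equation*}
\end{enumerate}
The conjecture is that the $Z_{\lambda,\mu}$ form a basis of
$\mathfrak Z_\omega$.

\subsubsection{Translation to characters}
Both the equations and the elements $\mathrm{HC}(Z_{\lambda,\mu})$
respect the decomposition by the value of $\lambda+\mu$.  We therefore
fix $(\lambda,\mu)$ and consider only the pairs
$(\lambda+\gamma,\mu-\gamma)$, $\gamma\in Q$.  On
$\Lambda=Q\oplus\oZ\eta$, we define a bicharacter $\chi'$ by
\begin{equation*}
  \chi'|_{Q\times Q}=\chi^{-1},\qquad
  \chi'(\eta,\beta)=\omega(\beta)\frac{\chi(\beta,\mu)}{\chi(\lambda,\beta)}
  \quad(\beta\in Q),\qquad \chi'(\,\cdot\,,\eta)=1.
\end{equation*}
Its monodromy satisfies
\begin{equation*}
  b'(\eta+\gamma,\beta)
  =\omega(\beta)\frac{\chi(\beta,\mu-\gamma)}{\chi(\lambda+\gamma,\beta)}.
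\end{equation*}
The tuple defined by $\chi$ is of finite type, and its roots are the
Kharchenko roots~\cite{He}.  The integers $m_j$ in a reflection are
given by the minimum in~\eqref{string}, with $\lambda=\alpha_j$ and
$\beta=\alpha_i$, and do not change when $\chi$ is inverted.  Hence,
the tuple $M$ defined by $\chi'$ is of finite type, with the same
roots.

We identify $\rho(\gamma)K_{\lambda+\gamma}L_{\mu-\gamma}$ with
$e^{\eta+\gamma}$.  Then $(e2)_\beta$ and $(e4)_\beta$ are
Eq.~\eqref{cond1} for $\chi'$, with $N_\beta$ respectively infinite and
finite.  Likewise, $(e1)_\beta$ and $(e3)_\beta$ are Eq.~\eqref{cond2}.

On $\cV(\lambda+\gamma,\mu-\gamma)$, we assign the degree $\eta+\gamma$
to the highest vector and set $x_j=F_j$, of degree $\alpha_j$, and
$\partial_i=\chi(\alpha_i,\alpha_i)E_iL_{\alpha_i}^{-1}$.  The
relations of $U$ give
\begin{equation*}
  \partial_ix_j=\chi'(\alpha_j,\alpha_i)\,x_j\partial_i
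  +\delta_{ij}\bigl(1-K_{\alpha_i}L_{\alpha_i}^{-1}\bigr),
\end{equation*}
and $K_{\alpha_i}L_{\alpha_i}^{-1}$ acts in degree $\xi$ as
$b'(\xi,\alpha_i)$.  This is~\eqref{dx}.  A simple highest-weight
module has the two properties stated after~\eqref{dx}, and its
character is therefore $\ch\cL(\eta+\gamma)$.  Thus,
$\mathrm{HC}(Z_{\lambda+\gamma,\mu-\gamma})$ is identified with
$\rho(\gamma)^{-1}\ch\cL(\eta+\gamma)$.  By~\ref{sec:diag-proof} with
$R=k$, the characters of the finite-dimensional $\cL(\eta+\gamma)$ form
a basis of the solutions of \eqref{cond1} and~\eqref{cond2} supported
on $\eta+Q$.\qed

\section{Conclusion}
The fusion algebra of a Nichols algebra is determined by its roots and
its rank-1 pieces, and can be found without constructing any module of
higher rank.  For diagonal braiding, the rank-1 pieces are elementary,
and the answer is given by \eqref{the-equations}
and~\eqref{the-algebra}.  For nondiagonal braiding, the rank-1 rings
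$\Gr(M_\beta)$ remain an input.

Two questions that are answered in~\cite{Sem} for rank one are not
answered here in higher rank.  First, we determine the ring but not its
basis of simple characters, which is needed to write the structure
constants as in~\eqref{rank1}.  For small quantum groups, this is the
problem addressed by Lusztig's character formula.  Second, we do not
decompose tensor products into indecomposable summands.  The grading in
Theorem~\ref{thm:graph} and the graph $\Gamma$ may be useful in
constructing the generalized Verlinde formula called for in~\cite{Sem}.

\appendix
\section{Rank-one calculations}\label{app:strings}
All the conditions involved can be checked on each line
$\lambda+\oZ\beta$ separately.  We fix a line and write $q=q_\beta$,
$N=N_\beta$, $b=b(\lambda,\beta)$, and $z=e^\beta$.  The part of $f$ on
this line is $e^\lambda F(z)$, where $F(z)=\sum_la_lz^l$.  We note that
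$b(\lambda+l\beta,\beta)=bq^{2l}$.  For finite $N$, we set
$P=1+z+\dots+z^{N-1}$.

\subsection{The span of the strings}\label{app:span}

\subsubsection{}
Let $b$ not be a power of~$q$.  If $N=\infty$, there are no strings,
and \eqref{cond1} forces $F=0$ because $F$ has finite support.  If
$N<\infty$, the strings are the $z^lP$.  Condition~\eqref{cond1} states
that $F$ is congruent to a scalar multiple of $P$ modulo
$z^N-1=(z-1)P$, which means that $P$ divides~$F$.

\subsubsection{}
If $q=b=1$, every monomial is a string, and there are no conditions.

\subsubsection{}
Let $q\neq1$ and $b=q^{-m}$.  If $N=\infty$, the strings are
$z^l+\dots+z^{m-l}$ with $2l\leq m$.  They span the $F$ with
$a_l=a_{m-l}$, which is~\eqref{cond2}.

If $N<\infty$, then~\eqref{cond2} states that the image of $F$ modulo
$z^N-1$ is invariant under the involution $l\mapsto m-l$ of~$\oZ_N$.
The string $s_l$ starting with $z^l$ has the length
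$n_l\in\{1,\dots,N\}$ with $n_l\equiv m-2l+1$ mod~$N$.  Its last
exponent is congruent to $m-l$, and hence it satisfies~\eqref{cond2}.

Conversely, $z^lP$ is equal to $s_l$ if $n_l=N$, and to $s_l+s_{l+n_l}$
otherwise.  The span of the strings therefore contains all multiples of
$z^N-1$.  Modulo these, the sum of the monomials in the orbit
$\{l,m-l\}$ is $s_l$ if $n_l\leq2$, and is $s_l-s_{l+1}$ if $n_l\geq3$.
Hence, every solution of~\eqref{cond2} is in the span.

\subsection{The equations in terms of functions}\label{app:Fourier}
Let $k=\oC$, $R\subset\oC$, and $q\neq1$.  The set $\{t\in T\mid
t(\beta)=q^j\}$ is a coset of $\Hom(\Lambda/\oZ\beta,\oC^\times)$.  On
it, the functions $e^\lambda$ with $\lambda$ on different lines are
linearly independent.  Because $\tau_\beta(\beta)=q^2$,
Eq.~\eqref{the-equations} is equivalent to the requirement that, on
each line,
\begin{equation}\label{line}
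  F(q^j)=b^{-j}F(q^{-j})\qquad\text{for all $j$ with $q^j\neq1$}.
\end{equation}

Let $N<\infty$.  If $b$ is not a power of $q$, then $b^N\neq1$.
Comparing $j$ with $j+N$ shows that~\eqref{line} means $F(q^j)=0$ for
$q^j\neq1$.  Equivalently, $P$ divides $F$, which is~\eqref{cond1}.  If
$b=q^{-m}$, then~\eqref{line} means $F(z)\equiv z^mF(z^{-1})$ modulo
$z^N-1$, the equality at $z=1$ being automatic.  This is~\eqref{cond2}.

Let $N=\infty$.  Then~\eqref{line} reads
$\sum_la_l(q^l)^j=\sum_la_l(b^{-1}q^{-l})^j$ for all $j\neq0$.
Geometric sequences with distinct ratios are linearly independent.
Hence, this holds if and only if $F=0$ when $b$ is not a power of~$q$,
and if and only if $a_l=a_{m-l}$ when $b=q^{-m}$.  These are again
\eqref{cond1} and~\eqref{cond2}.

\end{document}
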